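\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sg}{\mathsf{sg}}
\newcommand{\Dirac}{\mathsf{Dirac}}
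\newcommand{\diff}{\,\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title{Generation sizes of graphon branching processes\\ and fractional isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hladk\'y, Hng, and Limbach proved that the family tree of the Bollob\'as--Janson--Riordan branching process determines a bounded-degree kernel up to fractional isomorphism. They asked whether the bound on the degrees is needed, and whether the sizes of the generations already suffice. We remove the bound, and we show that the second question has a sharp threshold at criticality. The generation sizes determine every symmetric kernel of operator norm at most~$1$, in particular every graphon, up to fractional isomorphism. For every $\eps>0$ this fails for some kernels of norm at most $1+\eps$.

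We also treat the corresponding two questions for local limits of uniform spanning trees. There, the sphere sizes around the root determine the distribution of the tree whenever the reciprocal of the degree is integrable.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Bollob\'as--Janson--Riordan random rooted trees}
Multitype Poisson branching processes describe the local structure of the sparse inhomogeneous random graphs of Bollob\'as, Janson, and Riordan~\cite{BJR}. The types are not visible in the graph, so it is natural to ask how much of the model can be recovered without them.

We use the terminology of~\cite{HHL}. An \emph{akernel} on a standard Borel probability space $(X,\mu)$ is a measurable function $W\colon X^2\to[0,\infty)$. A symmetric akernel is a \emph{kernel}, and a kernel bounded by~$1$ is a \emph{graphon}. Put
\[
T_Wf(x)=\int W(x,y)f(y)\diff\mu(y)\;,\qquad \deg_W=T_W1\;,
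\]
and let $\|T_W\|\in[0,\infty]$ be the operator norm on $L^2(\mu)$. We call $W$ \emph{finite-degree} if $\deg_W<\infty$ almost everywhere. In the branching process of $W$, the root has a $\mu$-random type, and the children of a particle of type $x$ form a Poisson process with intensity $W(x,y)\diff\mu(y)$. Forgetting the types, we get a random isomorphism class $\fX_W$ of rooted trees. It is almost surely locally finite exactly when $W$ is finite-degree.

Bollob\'as and Riordan~\cite{BR} studied when two kernels give the same random tree, concentrating on kernels with finitely many types. Hladk\'y, Hng, and Limbach~\cite[Theorem~1.5]{HHL} showed that for akernels with bounded degrees this happens precisely when they are \emph{fractionally isomorphic}. This notion, defined for graphons by Greb\'ik and Rocha~\cite{GR}, means that color refinement does not tell the akernels apart; see Section~\ref{ssec:FI}. The proof in~\cite{HHL} needs compactness, and the case of integrable kernels is posed as a problem in~\cite[Section~7.1]{HHL}. Our first result settles it.

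\begin{theo}\label{thm:tree}
Two finite-degree akernels $U$ and $W$ are fractionally isomorphic if and only if $\fX_U$ and $\fX_W$ have the same distribution.
\end{theo}

\subsection{Generation sizes}
Let $Z_k$ be the number of vertices at distance $k$ from the root, and let $\bX_W$ be the process $(Z_k)_{k\ge0}$ of the tree $\fX_W$. In~\cite[Section~7.2]{HHL} it is asked whether the distribution of $\bX_W$ determines a bounded-degree akernel up to fractional isomorphism. The process $\bX_W$ records neither the types nor who is whose parent. Our main result says that for symmetric kernels the distribution of the genealogy can still be recovered, on the event of extinction.

\begin{theo}\label{thm:main}
Suppose that $U$ and $W$ are finite-degree kernels.
\begin{enumerate}[label=(\roman*)]
\item If $\bX_U$ and $\bX_W$ have the same distribution, then $\Prob[\fX_U\cong F]=\Prob[\fX_W\cong F]$ for every finite rooted tree $F$.
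\item Suppose that $\|T_U\|\le1$, as is the case for every graphon. Then $\bX_U$ and $\bX_W$ have the same distribution if and only if $U$ and $W$ are fractionally isomorphic.
\end{enumerate}
\end{theo}

The value $\|T_U\|=1$ is the threshold for the giant component~\cite{BJR}. The next theorem shows that it is also the exact threshold for Theorem~\ref{thm:main}(ii), and that symmetry cannot be dropped. Its last two parts show that the question from~\cite{HHL} has a negative answer in the generality in which it was asked.

\begin{theo}\label{thm:sharp}
Let $\eps>0$. Each of the following classes contains $U$ and $W$ which are not fractionally isomorphic, although $\bX_U$ and $\bX_W$ have the same distribution:
\begin{enumerate}[label=(\roman*)]
\item strictly positive square-integrable kernels with operator norm at most $1+\eps$;
\item strictly positive bounded kernels with all degrees at most $2+\eps$;
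\item akernels with values in $[0,\eps]$.
\end{enumerate}
\end{theo}

\subsubsection{An application}
Suppose that $n$-vertex graphs $G_n$ converge to a graphon $W$ in the cut distance, and keep each edge of $G_n$ independently with probability $1/n$. The resulting graphs converge locally to $\fX_W$ by~\cite{BBCR}. Theorem~\ref{thm:main} shows that the limiting joint distribution of the sphere sizes around a random vertex determines this local limit, and determines $W$ up to fractional isomorphism.

\subsection{Local structure of uniform spanning trees}
Let $W$ be an integrable kernel which is \emph{nondegenerate}, that is, $\deg_W>0$ almost everywhere. Following~\cite{HHL}, put $W^\dagger(x,y)=W(x,y)/\deg_W(y)$. To define the random rooted tree $\fU_W$, take a one-way infinite path rooted at its end. The types along the path form a Markov chain with initial distribution $\mu$ and transition density $W(x,y)/\deg_W(x)$. From each vertex of the path, grow an independent branching process of $W^\dagger$ started at the type of that vertex. Then forget the types. Hladk\'y, Nachmias, and Tran~\cite{HNT} proved that $\fU_W$ is the local limit of the uniform spanning trees of connected graphs converging to a nondegenerate graphon $W$. We write $\bU_W$ for the process $(Z_k)_{k\ge0}$ of $\fU_W$.

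Let $W^\heartsuit$ be obtained by multiplying $W$ on each connected component $\Lambda$ by $\mu(\Lambda)/\int_{\Lambda^2}W$. For connected $W$ this is $W/\|W\|_1$. For bounded kernels of positive minimum degree, Theorems~1.9 and~6.1 of~\cite{HHL} say that $\fU_W$ determines $W$ up to fractional isomorphism and rescaling of components. Sections~7.1 and~7.2 of~\cite{HHL} ask about an extension to nondegenerate integrable kernels, and about a version for generation sizes. We obtain both.

\begin{theo}\label{thm:UST}
For nondegenerate integrable kernels $U$ and $W$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $U^\heartsuit$ and $W^\heartsuit$ are fractionally isomorphic.
\item $\fU_U$ and $\fU_W$ have the same distribution.
\end{enumerate}
If $1/\deg_U$ and $1/\deg_W$ are integrable, then these are also equivalent to the following.
\begin{enumerate}[label=(\alph*),start=3]
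\item $\bU_U$ and $\bU_W$ have the same distribution.
\end{enumerate}
\end{theo}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up fractional isomorphism without degree bounds. Theorems~\ref{thm:tree}--\ref{thm:UST} are proved in Sections~\ref{sec:tree}--\ref{sec:UST}, in this order. The central step is Proposition~\ref{prop:key}, which is used for both Theorem~\ref{thm:main} and Theorem~\ref{thm:UST}. Section~\ref{sec:concl} lists what remains open.

\section{Notation and preliminaries}\label{sec:prelim}
\subsection{Branching process basics}
Two akernels that we compare may have different ground spaces. After a change on a null set, all degrees of a finite-degree akernel are finite. We write $\Prob_x$ and $\Exp_x$ when the root has type $x$.

For $s_1,\dots,s_n\in[0,1]$ put $G_{s_1,\dots,s_n}(x)=\Exp_x[s_1^{Z_1}\cdots s_n^{Z_n}]$, where $0^0=1$. The exponential formula for Poisson processes gives
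\begin{equation}\label{eq:gf}
G_{\varnothing}=1\;,\qquad G_{s_1,\dots,s_n}=\exp\big(s_1T_WG_{s_2,\dots,s_n}-\deg_W\big)\;.
\end{equation}
For a finite rooted tree $F$ put $p_F(x)=\Prob_x[\fX_W\cong F]$. If $F_1,\dots,F_k$ are the subtrees at the children of the root of $F$, then
\begin{equation}\label{eq:pF}
p_F=e_F\,e^{-\deg_W}\prod_{j=1}^kT_Wp_{F_j}\;,
\end{equation}
where $1/e_F$ is the product of the factorials of the multiplicities in the list $F_1,\dots,F_k$.

The ground space of a nondegenerate kernel $W$ splits into countably many \emph{connected components} of positive measure. The kernel vanishes almost everywhere between different components, and every set $A$ with $\int_{A\times(X\setminus A)}W=0$ is a union of components up to a null set. This is the decomposition from~\cite{Janson}, applied to $\min(W,1)$.

\subsection{Fractional isomorphism}\label{ssec:FI}
Let $\PP_0$ be a one-point space, and let $\PP_{n+1}$ be the standard Borel space of finite measures on $\PP_n$. For a finite-degree akernel $W$ we define Borel maps $i_{W,n}\colon X\to\PP_n$. The map $i_{W,0}$ is constant, and
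\begin{equation}\label{eq:i}
i_{W,n+1}(x)(A)=\int_{i_{W,n}^{-1}(A)}W(x,y)\diff\mu(y)\qquad\text{for Borel }A\subset\PP_n\;.
\end{equation}
Let $\nu_{W,n}$ be the pushforward of $\mu$ by $i_{W,n}$.

\begin{defi}
Finite-degree akernels $U$ and $W$ are \emph{fractionally isomorphic} if $\nu_{U,n}=\nu_{W,n}$ for all $n$.
\end{defi}

We have $i_{W,n}=\mathrm{pr}_n\circ i_{W,n+1}$, where $\mathrm{pr}_0$ is constant and $\mathrm{pr}_{n+1}$ is the pushforward by $\mathrm{pr}_n$. So the measures $\nu_{W,n}$ determine the distribution of the whole sequence $(i_{W,n})_n$. Hence for bounded degrees this is the definition used in~\cite{GR,HHL}.

\subsection{Invariant sigma-algebras}\label{ssec:inv}
Given finite-degree akernels $U$ and $W$, let $Y$ be the disjoint union of their ground spaces, with the sum $\bar\mu$ of the two measures. Let $K=U\oplus W$ equal $U$ and $W$ on the two halves and $0$ between them. Let $\sg$ be $1$ on the first half and $-1$ on the second. Consider a sigma-algebra $\cC$ of Borel subsets of $Y$ which contains the null Borel sets. It is \emph{$K$-invariant} if $T_K$ preserves the class of $\cC$-measurable functions with values in $[0,\infty]$. It is \emph{balanced} if $\int_A\sg\diff\bar\mu=0$ for all $A\in\cC$. The next lemma adapts an idea from~\cite{GR}.

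\begin{lem}\label{lem:balanced}
$U$ and $W$ are fractionally isomorphic if and only if there is a balanced $K$-invariant sigma-algebra.
\end{lem}
\begin{proof}
The sets $i_{K,n}^{-1}(A)$ form an algebra. Let $\cC_K$ be generated by this algebra and the null sets. By~\eqref{eq:i} and induction on $n$, every $K$-invariant sigma-algebra contains $\cC_K$. By~\eqref{eq:i} and the monotone class theorem, $\cC_K$ is itself $K$-invariant. Finally, $\cC_K$ is balanced if and only if $\sg\cdot\bar\mu$ vanishes on the generating algebra, that is, $\nu_{U,n}=\nu_{W,n}$ for all $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tree}}\label{sec:tree}
We iterate the classical fact that a mixture of Poisson distributions determines the mixing measure~\cite{Teicher}.

Let $\cT_n$ be the countable set of isomorphism classes of finite rooted trees of height at most $n$. By counting the subtrees at the children of the root, we identify $\cT_{n+1}$ with the set of finitely supported vectors $(N_F)_{F\in\cT_n}$ of nonnegative integers. We define probability measures $Q_n(\alpha)$ on $\cT_n$ for $\alpha\in\PP_n$, together with Borel maps
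\[
\Lambda_n\colon\PP_{n+1}\to[0,\infty)^{\cT_n}\;,\qquad\Lambda_n(\rho)=\int Q_n(\alpha)\diff\rho(\alpha)\;.
\]
There is only one choice for $Q_0$. Under $Q_{n+1}(\alpha)$, the numbers $N_F$ are independent Poisson variables with means $\Lambda_n(\alpha)_F$. These means have the finite sum $\alpha(\PP_n)$.

By induction and the marking theorem for Poisson processes, the $n$-ball of $\fX_W$ has distribution $Q_n(i_{W,n}(x))$ under $\Prob_x$. Its unconditional distribution is therefore $\Lambda_n(\nu_{W,n})$. So it suffices to prove that every $\Lambda_n$ is injective.

This is clear for $n=0$. Suppose that $\Lambda_n$ is injective, and let $\rho\in\PP_{n+2}$. For finitely supported $t\in[0,1]^{\cT_n}$, the integral of $\prod_F(1-t_F)^{N_F}$ against $\Lambda_{n+1}(\rho)$ equals
\[
\int\exp\Big(-\sum_Ft_F\Lambda_n(\alpha)_F\Big)\diff\rho(\alpha)\;.
\]
A finite measure on $[0,\infty)^k$ is determined by its Laplace transform on $[0,1]^k$. Thus $\Lambda_{n+1}(\rho)$ determines all finite-dimensional marginals of the pushforward $(\Lambda_n)_*\rho$, and so the pushforward itself. By the Lusin--Souslin theorem~\cite[Theorem~15.1 and Corollary~15.2]{Kechris}, an injective Borel map between standard Borel spaces takes Borel sets to Borel sets. Hence $\rho(A)=((\Lambda_n)_*\rho)(\Lambda_n(A))$ is determined for every Borel set $A$.\qed

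\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
The exponents in~\eqref{eq:gf} form a set $M$ of functions which is star-shaped about $0$. In such a set, every direction in the linear span is tangent at $0$. Symmetry lets us carry this property along the recursion~\eqref{eq:gf} to every point of $M$. It follows that identities valid on $M$ can be differentiated repeatedly in all directions of the span, and the derivatives isolate individual trees.

\subsection{The setting}\label{ssec:setting}
Let $m$ be a finite measure on a standard Borel space $Y$. Let $K\colon Y^2\to[0,\infty)$ be symmetric and measurable, with $D(x):=\int K(x,y)\diff m(y)$ finite almost everywhere. We consider the branching process with intensities $K(x,y)\diff m(y)$. Put
\[
\diff\bar m=e^{-D}\diff m\;,\qquad Sf(x)=\int K(x,y)f(y)\diff\bar m(y)\;,\qquad\Phi(u)=Se^u\;,\qquad A_uf=S(e^uf)\;.
\]
Let $\cH$ be the real Hilbert space $L^2(\bar m)$. Let $\cB$ be the Banach space of functions with $\|u\|_\cB:=\|u/(1+D)\|_\infty<\infty$. It embeds continuously and densely in $\cH$. Let $\Omega=\{u\in\cB:\|u\|_\cB<1/3\}$.

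Since $(1+D)^ke^{-D}\le e\,k!$, we have $\|S(v_1\cdots v_k)\|_\cB\le e\,k!\prod_j\|v_j\|_\cB$. So the power series $\Phi(u)=\sum_kS(u^k)/k!$ defines a smooth map $\Omega\to\cB$, and
\begin{equation}\label{eq:der}
\mathsf d^k\Phi(u)[v_1,\dots,v_k]=S(e^uv_1\cdots v_k)\;.
\end{equation}
On $\Omega$ we have $\|\Phi(u)\|_\cB\le e^{1/3}$, so $s\Phi(\Omega)\subset\Omega$ for $s\in[0,1/5]$.

Let $M\subset\Omega$ be the smallest set which contains $0$ and is closed under the maps $s\Phi$ with $s\in[0,1/5]$. Note that $tM\subset M$ for $t\in[0,1]$. By~\eqref{eq:gf},
\begin{equation}\label{eq:M}
e^{u-D}=G_{s_1,\dots,s_n,0}\qquad\text{for }u=(s_1\Phi)\circ\dots\circ(s_n\Phi)(0)\;.
\end{equation}

\begin{prop}\label{prop:key}
Suppose that $g\in L^2(m)$ satisfies $\int ge^u\diff\bar m=0$ for all $u\in M$. Then $\int g\,p_F\diff m=0$ for every finite rooted tree $F$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
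For (i), apply Proposition~\ref{prop:key} with $K=U\oplus W$, $m=\bar\mu$ and $g=\sg$. Its hypothesis holds by~\eqref{eq:M}.

For (ii), the survival probability $h(x)=\Prob_x[\fX_U\text{ is infinite}]$ satisfies $h=1-e^{-T_Uh}$. So $h<T_Uh$ wherever $h>0$. If $h\neq0$ in $L^2(\mu)$, we get $\int h^2<\int hT_Uh$, contrary to $\|T_U\|\le1$. Thus $\fX_U$ is finite almost surely. If $\bX_U$ and $\bX_W$ have the same distribution, then by (i) so do $\fX_U$ and $\fX_W$. Both directions now follow from Theorem~\ref{thm:tree}.
\end{proof}

\subsection{Two consequences of symmetry}
\begin{lem}\label{lem:bounded}
Let $u\in\Omega$, $k\ge0$ and $v_1,\dots,v_k\in\cB$, and put $\phi=e^uv_1\cdots v_k$. There is a constant $C$ such that $\langle|g|,S|\phi f|\rangle\le C\|g\|_\cH\|f\|_\cH$ for all $f,g\in\cH$. In particular, $f\mapsto S(\phi f)$ is a bounded operator on $\cH$.
\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality for the symmetric measure $K(x,y)\diff m(x)\diff m(y)$,
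\[
\langle|g|,S|\phi f|\rangle^2\le\int g^2De^{-2D}\diff m\cdot\int f^2\phi^2De^{-2D}\diff m\;.
\]
The functions $De^{-D}$ and $\phi^2De^{-D}$ are bounded, because $\phi^2=O\big((1+D)^{2k}e^{2D/3}\big)$.
\end{proof}

\begin{lem}\label{lem:dense}
Let $E$ be the closed span of a family of elements of $\cH$, each of the form $S\phi$ with $\phi\ge0$ measurable. Suppose that $SE\subset E$, and that $A_uE\subset E$ for some $u\in\Omega$. Then $A_uE$ is dense in $E$.
\end{lem}
\begin{proof}
Let $g\in E$ be orthogonal to $A_uE$. Since $Sg\in E$, we have
\[
0=\langle g,A_uSg\rangle=\int e^u(Sg)^2\diff\bar m\;,
\]
where Lemma~\ref{lem:bounded} justifies the use of Fubini's theorem. So $Sg=0$. For a member $S\phi$ of the family we have $\langle|g|,S\phi\rangle<\infty$, and hence $\langle g,S\phi\rangle=\int\phi\,Sg\diff\bar m=0$. Thus $g=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
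Let $\cF$ be the class of smooth functions $f\colon\Omega\to\R$ with the following property: for all $u\in\Omega$, $k\ge0$ and $v_1,\dots,v_k\in\cB$, the linear functional $v\mapsto\mathsf d^{k+1}f(u)[v,v_1,\dots,v_k]$ on $\cB$ is continuous in the norm of $\cH$. In particular, $\mathsf df(u)$ is represented by a vector $\nabla f(u)\in\cH$. We need three facts about $\cF$.
\begin{enumerate}[label=(F\arabic*)]
\item If $f\in\cF$ and $v\in\cB$, then the directional derivative $\partial_vf$ is in $\cF$. This is immediate.
\item If $f\in\cF$ and $s\in[0,1/5]$, then $f\circ(s\Phi)\in\cF$. Indeed, by the chain rule and~\eqref{eq:der}, a derivative of $f\circ(s\Phi)$ is a finite sum of derivatives of $f$ evaluated at vectors $sS(e^u\prod_jv_j)$. In each term the direction $v$ enters exactly one of these vectors, and Lemma~\ref{lem:bounded} applies.
\item The functions $\langle h,\cdot\rangle$ with $h\in\cH$ are in $\cF$, and so is $\Psi(u):=\int ge^u\diff\bar m$. Indeed, $\Psi$ is smooth for the same reason as $\Phi$, and $ge^uv_1\cdots v_k\in\cH$ because $g\in L^2(m)$.
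\end{enumerate}
Let $\cI$ consist of the functions in $\cF$ which vanish on $M$. It is closed under composition with the maps $s\Phi$, $s\in[0,1/5]$. Let $E$ be the closed span of $M$ in $\cH$.

\begin{lem}\label{lem:tangent}
We have $\nabla f(u)\perp E$ for all $u\in M$ and $f\in\cI$.
\end{lem}
\begin{proof}
Call $u\in M$ \emph{good} if $\nabla f(u)\perp E$ for all $f\in\cI$. The point $0$ is good, since $f(tv)=0$ for $v\in M$ and $t\in[0,1]$.

Let $u$ be good and let $s\in(0,1/5]$. Applying the definition to $f\circ(s\Phi)$, we get
\begin{equation}\label{eq:push}
\nabla f(s\Phi(u))\perp A_uE\qquad\text{for all }f\in\cI\;.
\end{equation}
The choice $f=\langle h,\cdot\rangle$ with $h\perp E$ shows that $A_uE\subset E$. For the good point $0$, this says that $SE\subset E$. By Lemma~\ref{lem:dense}, $A_uE$ is dense in $E$. So~\eqref{eq:push} says that $s\Phi(u)$ is good. Hence all points of $M$ are good.
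\end{proof}

By Lemma~\ref{lem:tangent} and (F1), we have $\partial_v\cI\subset\cI$ for all $v\in E\cap\cB$. Iterating and evaluating at $0\in M$ gives
\begin{equation}\label{eq:all}
\mathsf d^kf(0)[v_1,\dots,v_k]=0\qquad\text{for all }f\in\cI,\ k\ge0,\ v_1,\dots,v_k\in E\cap\cB\;.
\end{equation}
We apply~\eqref{eq:all} to $f=\langle h,\frac15\Phi(\cdot)\rangle$ with $h\perp E$, and to $f=\Psi$. This yields
\begin{equation}\label{eq:products}
S(v_1\cdots v_k)\in E\cap\cB\qquad\text{and}\qquad\int g\,v_1\cdots v_k\diff\bar m=0\;.
\end{equation}
For a finite rooted tree $F$ with subtrees $F_1,\dots,F_k$ at the children of the root, define recursively $t_F=\prod_jSt_{F_j}$, the empty product being $1$. By induction, the first part of~\eqref{eq:products} gives $St_F\in E\cap\cB$ for all $F$. The second part then gives $\int g\,t_F\diff\bar m=0$. By~\eqref{eq:pF}, $p_F$ is a constant multiple of $e^{-D}t_F$. This proves Proposition~\ref{prop:key}.\qed

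\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
In this section, $\hat\rho(v)=\int e^{\langle v,y\rangle}\diff\rho(y)$ is the Laplace transform of a measure or a density on a Euclidean space. All three examples rest on the known fact that a measure is not determined by its one-dimensional projections in directions lying on an algebraic hypersurface; see~\cite{CFR}. The task is to keep the recursion~\eqref{eq:gf} on such a hypersurface. We go from the easiest part to the hardest.

\subsection{Akernels: part (iii)}
Let $\eta=\eps/10$ and $X=[0,1]^3\sqcup\{y_0,y_1,y_2,z\}$. Let $\mu$ have density $1/5$ on the cube and mass $1/5$ at each of the four points. For $\xi=(\xi_0,\xi_1,\xi_2)$ in the cube and $j=0,1,2$, put $W(\xi,y_j)=5\eta\xi_j$ and $W(y_j,z)=5\eta j$. All other values are $0$. Then $Z_3=0$, and
\[
G_{s_1,s_2}(\xi)=\exp\Big(\eta\sum_{j=0}^2\xi_j(s_1a^j-1)\Big)\;,\qquad\text{where }a=e^{\eta(s_2-1)}\;.
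\]
Take a nonzero smooth function $\phi$ with compact support inside the cube. Obtain $\mu'$ from $\mu$ by adding the nonzero density $e^{\eta(\xi_0+\xi_1+\xi_2)}(\partial_0\partial_2-\partial_1^2)\phi$, where $\phi$ is scaled so that $\mu'\ge0$. Since $a^0a^2=(a^1)^2$, integration by parts shows that $G_{s_1,s_2}$ has the same integral under $\mu$ and $\mu'$. In particular, $\mu'$ is a probability measure.

Let $U$ be the function $W$ on $(X,\mu')$. No child has its type in the cube, so $U$ and $W$ have the same functions $G_{s_1,s_2}$, and $i_{U,2}=i_{W,2}$. Hence $\bX_U$ and $\bX_W$ have the same distribution. The points $y_j$ have distinct degrees, so $i_{W,2}$ is injective on the cube. Therefore $\nu_{U,2}\neq\nu_{W,2}$.\qed

\subsection{Kernels of finite rank}\label{ssec:rank}
Let $\rho$ be a measure on $\N\times\R^p\subset\R^{1+p}$, where $\N=\{1,2,\dots\}$, and let $L=\hat\rho$. We write the argument of $L$ as $v=(t,w)$. Let $B$ be a symmetric linear map on $\R^{1+p}$, and let $v^*\in\R^{1+p}$. Suppose that
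\begin{enumerate}[label=(K\arabic*)]
\item $\langle y,By'\rangle>0$ for all $y,y'\in\supp\rho$;
\item $L$ is finite near $v^*$, and $B\nabla L(v^*)=v^*$;
\item $\rho$ dominates a positive multiple of the Lebesgue measure on some ball in $\{1\}\times\R^p$.
\end{enumerate}
On $X=\supp\rho$ we define a probability measure and a strictly positive square-integrable kernel by
\[
\diff\mu(y)=\frac{e^{\langle v^*,y\rangle}}{L(v^*)}\diff\rho(y)\;,\qquad W(y,y')=L(v^*)\langle y,By'\rangle\;.
\]
Whenever $\langle v,\cdot\rangle\le\langle v^*,\cdot\rangle$ on $X$, the function $L$ is finite near $v$, and
\begin{equation}\label{eq:linear}
T_We^{\langle v-v^*,\cdot\rangle}=\langle B\nabla L(v),\cdot\rangle\;.
\end{equation}
In particular, $\deg_W=\langle v^*,\cdot\rangle$. The self-adjoint operator $T_W$ has its range in the linear functions, on which it acts by $B\nabla^2L(v^*)$. So $\|T_W\|$ is at most the spectral radius of this matrix.

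Let $O$ be the smallest set which contains $v^*$ and is closed under the maps $v\mapsto sB\nabla L(v)$ with $s\in[0,1]$. By~\eqref{eq:linear} and induction, $O$ is well defined and
\begin{equation}\label{eq:between}
0\le\langle v,\cdot\rangle\le\langle v^*,\cdot\rangle\quad\text{on $X$, for all }v\in O\;.
\end{equation}
Note that $sO\subset O$ for $s\in[0,1]$. Let $O'=\{w:(t,w)\in O\text{ for some }t\}$. Our last condition is that
\begin{enumerate}[label=(K\arabic*),start=4]
\item some real polynomial $q$ vanishes on $O'$, but not on the linear span of $O'$.
\end{enumerate}

\begin{lem}\label{lem:twin}
Suppose that (K1)--(K4) hold. Then there is a probability measure $\mu'$, with $\mathsf d\mu'/\mathsf d\mu$ uniformly as close to $1$ as we wish, such that the following holds for the kernel $U$ given by the function $W$ on $(X,\mu')$. We have $\deg_U=\deg_W$, the processes $\bX_U$ and $\bX_W$ have the same distribution, and $U$ and $W$ are not fractionally isomorphic.
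\end{lem}
\begin{proof}
Take a nonzero smooth function $\phi\ge0$ with compact support inside the ball from (K3). Obtain $\rho'$ from $\rho$ by adding the density $q(-\partial)^2\phi$ on $\{1\}\times\R^p$. By scaling $\phi$, we can make $\mathsf d\rho'/\mathsf d\rho$ uniformly close to $1$. The transform of $\rho'$ is
\[
L'(t,w)=L(t,w)+e^tq(w)^2\hat\phi(w)\;.
\]
So $L'=L$ and $\nabla L'=\nabla L$ on $O$. Thus $(\rho',B,v^*)$ satisfies (K1)--(K3) and has the same set $O$. Let $\mu'$ and $U$ be the corresponding measure and kernel. By~\eqref{eq:gf} and~\eqref{eq:linear}, both kernels have $G_{s_1,\dots,s_n}=e^{\langle v-v^*,\cdot\rangle}$ with the same $v\in O$. This function has integral $L(v)/L(v^*)$ under both $\mu$ and $\mu'$. Hence $\bX_U$ and $\bX_W$ have the same distribution.

Let $\cC$ be a $(U\oplus W)$-invariant sigma-algebra. We regard $\langle v,\cdot\rangle$ as a function on both halves of the disjoint union. It is $\cC$-measurable for $v=v^*$, being the degree. By~\eqref{eq:linear}, it is $\cC$-measurable for all $v\in O$, and so for all $v$ in the convex hull of $O$. As $0\in O$, this convex hull has nonempty interior in the span of $O$. By (K4), it contains a point $v=(t,w)$ with $q(w)\ne0$. The function $e^{\langle v-v^*,\cdot\rangle}$ is bounded and $\cC$-measurable. Its integrals over the two halves are $L'(v)/L(v^*)$ and $L(v)/L(v^*)$, which differ. So $\cC$ is not balanced, and Lemma~\ref{lem:balanced} applies.
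\end{proof}

Note that $\|T_U\|\le\|\mathsf d\mu'/\mathsf d\mu\|_\infty\|T_W\|$ in Lemma~\ref{lem:twin}.

\subsection{Bounded kernels: part (ii)}
We identify $\R^4$ with the real $2\times2$ matrices, and take $B(t,w)=(t,w^{\mathsf T})$ and $q=\det$. Write $x_1,x_2$ for the rows of a matrix $x$. Fix a small $c>0$, and let
\[
\Delta=\{x:|x_1|^2+|x_2|^2<1-c,\ |x_1|^2>1-2c\}\;.
\]
This set is invariant under the maps $x\mapsto xQ$ with $Q$ orthogonal. The averages of $x_{21}x_{11}$ and of $x_{21}e^{cx_{11}}$ over these maps are
\[
f_1(x)=\tfrac12\langle x_1,x_2\rangle\qquad\text{and}\qquad f_2(x)=\langle x_1,x_2\rangle\big(\tfrac c2+\tfrac{c^3}{16}|x_1|^2+\dots\big)\;.
\]
They are linearly independent on $\Delta$, and both have integral $0$ there, being odd in $x_2$. Let $f$ be the component of $f_1$ orthogonal to $f_2$ in $L^2(\Delta)$. Let $\sigma$ be the probability measure on $\Delta$ with density proportional to $1+f/(2\|f\|_\infty)$. It is invariant under the maps $x\mapsto xQ$, and
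\begin{equation}\label{eq:moments}
\int x_{21}e^{cx_{11}}\diff\sigma=0\;,\qquad\int x_{21}x_{11}\diff\sigma\ne0\;.
\end{equation}
Let $\ell=\hat\sigma$ and $\rho=\kappa\,\Dirac(1)\otimes\sigma$, with $\kappa>0$ chosen below. Then $L(t,w)=\kappa e^t\ell(w)$, and (K1) and (K3) hold.

Put $\mathbf e=(1,0)^{\mathsf T}$ and $w^*=c\,\mathbf e\mathbf e^{\mathsf T}$. By~\eqref{eq:moments} and invariance under a sign change of the second column,
\[
\nabla\ell(w^*)=a\,\mathbf e\mathbf e^{\mathsf T}\;,\qquad\text{where}\quad a=\int x_{11}\sinh(cx_{11})\diff\sigma\ge c\int x_{11}^2\diff\sigma\ge\frac{c(1-2c)}2\;.
\]
So (K2) holds for $v^*=(t^*,w^*)$ with $t^*=c\,\ell(w^*)/a$ and $\kappa=ce^{-t^*}/a$. All degrees are at most $t^*+c\le2e^c/(1-2c)+c$, which is less than $2+\eps$ for small $c$.

It remains to check (K4). If $\det w=0$, then $wQ=w$ for some reflection $Q$. By invariance, $\nabla\ell(w)Q=\nabla\ell(w)$, so $\det\nabla\ell(w)=0$. Hence $\det$ vanishes on $O'$. On the other hand, $\nabla\ell(sw)=sCw+O(s^2)$, where $C_{jk}=\int x_{j1}x_{k1}\diff\sigma$. Letting $s\to0$, we see that the span of $O'$ is invariant under $w\mapsto(Cw)^{\mathsf T}$. Starting from $\mathbf e\mathbf e^{\mathsf T}$ and applying this map twice, we reach $(C\mathbf e)(C\mathbf e)^{\mathsf T}$. By~\eqref{eq:moments}, the vectors $\mathbf e$ and $C\mathbf e$ are linearly independent. So the span contains the invertible matrix $\mathbf e\mathbf e^{\mathsf T}+(C\mathbf e)(C\mathbf e)^{\mathsf T}$. Lemma~\ref{lem:twin} completes the proof.\qed

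\subsection{Barely supercritical kernels: part (i)}
Fix $n\ge2$ with $2/n<\eps$, and put $t^*=1+2/n$ and $R=6\sqrt{n+1}$. We identify $\R^{2n}$ with $\CC^n$, and define
\[
\sR_\alpha w=(e^{ik\alpha}w_k)_{k=1}^n\;,\qquad V=\bigcup_{\alpha\in\R}\sR_\alpha\R^n\;,\qquad q_k(w)=\Im(w_k\bar w_1^k)\;.
\]
The polynomials $q_k$ vanish on $V$. We take $B(t,w)=(b_0t,b_1w_1,\dots,b_nw_n)$ with real $b_k$, so that $B$ preserves each subspace $\R\times\sR_\alpha\R^n$.

We first build a rotation-invariant model which is barely supercritical. In it, $O'$ lies in the subspace $\R^n$. We then deform the model so that $O'$ leaves $\R^n$ but stays in $V$. Finally, we check that the deformed model comes from a positive measure.

\subsubsection{A rotation-invariant model}
Let $\sigma_0$ be the distribution of $(e^{ik\vartheta})_{k=1}^n$ for a uniform angle $\vartheta$. Let $\sigma_1$ be the average of $\Dirac(0)$ and the uniform distribution on the ball of radius $1/(4\sqrt n)$ about $0$. Put
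\[
\sigma_\theta=(1-\theta)\sigma_0+\theta\sigma_1\;,\qquad f_\theta(z)=\frac z{1-\theta z}\;,\qquad L_\theta(t,w)=f_\theta\big(e^{t-t^*}\hat\sigma_\theta(w)\big)\;.
\]
The measure $\sigma_\theta$ is invariant under all $\sR_\alpha$ and under complex conjugation. Hence $\nabla\hat\sigma_\theta$ maps each subspace $\sR_\alpha\R^n$ to itself.

\begin{lem}\label{lem:base}
There are $\theta\in(0,1)$, reals $b_0,\dots,b_n$, and $\lambda\in\R^n$ with $\lambda_1,\lambda_2>0$, such that the following hold for $v^*=(t^*,\lambda)$.
\begin{enumerate}[label=(\alph*)]
\item $\langle(1,x),B(1,x')\rangle>0$ for all $x,x'$ in the convex hull of $\supp\sigma_\theta$.
\item $B\nabla L_\theta(v^*)=v^*$, and the spectral radius of $B\nabla^2L_\theta(v^*)$ is less than $1+\eps$.
\item $\|B\|\le3$, $\partial_tL_\theta(v^*)<2$ and $|v^*|<R$. Also, $\theta e^{t-t^*}\hat\sigma_\theta(w)\le1/2$ whenever $|(t,w)|\le R$.
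\end{enumerate}
\end{lem}
\begin{proof}
Start with $b_0=t^*$ and $b_k=2(n+1-k)/n$ for $k\ge1$. Nonnegativity of the Fej\'er kernel gives $b_0+\sum_kb_k\cos k\vartheta\ge1/n$. So the expression in (a) is at least $1/n$ if $x,x'\in\supp\sigma_0$. It is at least $1/2$ if $x\in\supp\sigma_1$ and $|x'|\le\sqrt n$. Hence (a) holds, and it persists under small changes of $b_0$ and $b_1$. Also, $\nabla L_0(t^*,0)=(1,0)$ and $\nabla^2L_0(t^*,0)=\operatorname{diag}(1,\frac12,\dots,\frac12)$. So $B\nabla^2L_0(t^*,0)$ has spectral radius $t^*<1+\eps$.

Write $\partial_k$ for the derivative in $\Re w_k$, and consider the equations
\[
\lambda_k=b_k\partial_kL_\theta(t^*,\lambda)\qquad(k=2,\dots,n)\;.
\]
They hold at $\lambda=0$, $\theta=0$, and $b_k/2<1$ for $k\ge2$. By the implicit function theorem they define $\lambda_2,\dots,\lambda_n$ as smooth functions of $(\lambda_1,\theta)$ near $(0,0)$. For $\theta=0$ we have $\lambda_k=O(\lambda_1^2)$ for $k\ge2$. Since $\cos^2\vartheta\cos2\vartheta$ has mean $1/4$,
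\[
(1-b_2/2)\lambda_2=b_2\lambda_1^2/8+O(\lambda_1^3)\;,\qquad\partial_1L_0(t^*,\lambda)=\lambda_1/2+O(\lambda_1^2)\;.
\]
Now redefine $b_0=t^*/\partial_tL_\theta(v^*)$ and $b_1=\lambda_1/\partial_1L_\theta(v^*)$. Then $B\nabla L_\theta(v^*)=v^*$. For $\theta=0$ and $\lambda_1\to0$, the new values tend to the old values $t^*$ and $2$. So it suffices to fix a small $\lambda_1>0$ and then a sufficiently small $\theta>0$.
\end{proof}

We fix these parameters, and write $\sigma=\sigma_\theta$ and $\ell=\hat\sigma$.

\subsubsection{A deformation preserving the cone}
Let $\cA$ be the set of Laplace transforms of real, smooth, compactly supported functions on $\CC^n$. It is closed under sums, products and partial derivatives. It is also closed under multiplication by real polynomials, by $\ell$, and by derivatives of $\ell$. Call a function of $(\tau,w)$ \emph{admissible} if it has the form
\begin{equation}\label{eq:adm}
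H\big(\tau a_1(w),\dots,\tau a_l(w)\big)\;,
\end{equation}
where $a_1,\dots,a_l\in\cA$ and $H$ is a real power series converging near $0$. We only consider $|w|<R$ and sufficiently small $|\tau|$. Admissible functions form a ring.

\begin{lem}\label{lem:deform}
There are admissible functions $\psi$ and $\delta$, whose power series have no constant term, such that the following hold for small $\tau>0$.
\begin{enumerate}[label=(\alph*)]
\item If $w\in\sR_\alpha\R^n$, then $\nabla_w(\ell+\psi)(\tau,w)\in\sR_{\alpha+\delta(\tau,w)}\R^n$.
\item $\psi(\tau,\lambda)=0$ and $\nabla_w\psi(\tau,\lambda)=0$.
\item $0<|\delta(\tau,s\lambda)|<1$ for all $s\in(0,1)$.
\end{enumerate}
\end{lem}
\begin{proof}
For a real function $f$ of $w$, put $\nabla_kf=\partial_{\Re w_k}f+i\,\partial_{\Im w_k}f$ and
\[
\sE_kf=\Re(\bar w_k\nabla_kf)\;,\qquad\partial_\alpha f=\sum_kk\Im(\bar w_k\nabla_kf)\;.
\]
Thus $\partial_\alpha$ is the derivative along the rotations $\sR_\alpha$. The function $J=\sum_kk^2\sE_k\ell$ is rotation-invariant. Differentiating $\ell(\sR_\alpha w)=\ell(w)$ twice in $\alpha$ gives
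\[
J(w)=\int\big\langle(ikw_k)_k,x\big\rangle^2e^{\langle w,x\rangle}\diff\sigma(x)>0\qquad\text{for }w\ne0\;.
\]
Let $\beta\in\cA$ be the transform of a nonzero nonnegative radial function. Put $r=|w_1|^2$ and
\[
\gamma=J^2r^n(r-\lambda_1^2)^2\beta\Im w_1\;,\qquad a=Jr^n(r-\lambda_1^2)^2\beta\Re w_1\;,\qquad P=\ell+\tau\gamma\;.
\]
Then $\partial_\alpha P=\tau aJ$. The factor $J^2$ will let us divide by $J$ within $\cA$; this device comes from Tougeron's implicit function theorem~\cite{Tougeron}.

We first find $\delta$ such that
\begin{equation}\label{eq:delta}
\sum_kk\,\sE_kP\,\tan k\delta=\partial_\alpha P\;.
\end{equation}
Write $\tan kz=kz+z^2h_k(z)$ with $h_k$ analytic near $0$, and set $\delta=\tau a\eta$. Then~\eqref{eq:delta} is $\tau aJ$ times the equation
\[
\eta\Big(1+\sum_kk^2\,\tau\frac{\sE_k\gamma}J\Big)+\eta^2\sum_kk\Big(\tau\frac{a\,\sE_k\ell}J+\tau\frac aJ\cdot\tau\sE_k\gamma\Big)h_k(\tau a\eta)=1\;.
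\]
The functions $\sE_k\gamma/J$, $a\,\sE_k\ell/J$, $a/J$, $\sE_k\gamma$ and $a$ all lie in $\cA$. Treat their products with $\tau$ as independent variables. When these variables vanish, the equation reads $\eta=1$. The analytic implicit function theorem therefore gives an admissible solution $\eta$ with constant term $1$. As $a(s\lambda)\ne0$ for $s\in(0,1)$, we get (c).

Next, define
\[
\psi=\tau\gamma+\sum_{k=2}^nq_kg_k\;,\qquad\text{where}\quad g_k=\frac{\Re(\bar w_1^k\nabla_kP)\tan k\delta-\tau\Im(\bar w_1^k\nabla_k\gamma)}{r^k}\;.
\]
Here $\tan k\delta$ is $\tau a$ times an admissible function. Moreover, $a/r^k$ and the real and imaginary parts of $\nabla_k\gamma/r^k$ lie in $\cA$ for $2\le k\le n$. Expanding $P=\ell+\tau\gamma$, we see that $g_k$ and $\psi$ are admissible with no constant term. At $w=\lambda$, the functions $\gamma$, $\nabla\gamma$, $a$, $g_k$ and $q_k$ all vanish. This gives (b).

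For (a), let $w=\sR_\alpha z$ with $z\in\R^n$. By continuity we may assume that $z_1\ne0$. For a real function $f$, write $\nabla_kf(w)=e^{ik\alpha}(f_k+if_k^\perp)$ with $f_k,f_k^\perp$ real. Then
\[
\sE_kf=z_kf_k\;,\qquad\partial_\alpha f=\sum_kkz_kf_k^\perp\;,\qquad\ell_k^\perp=0\;.
\]
Put $Q=\ell+\psi$. Since $Q=P$ on $V$, we have $Q_k=P_k$ and $\partial_\alpha Q=\partial_\alpha P$ at $w$. For $k\ge2$, only $q_k$ among $q_2,\dots,q_n$ depends on $w_k$, and all of them vanish at $w$. So
\[
Q_k^\perp=\tau\gamma_k^\perp+z_1^kg_k=Q_k\tan k\delta\qquad(k\ge2)\;.
\]
Equation~\eqref{eq:delta} says that $\sum_kkz_k(Q_k^\perp-Q_k\tan k\delta)=0$. Hence $Q_k^\perp=Q_k\tan k\delta$ holds for $k=1$ as well. Thus $\nabla_kQ(w)\in e^{ik(\alpha+\delta)}\R$ for all $k$, which is (a).
\end{proof}

\subsubsection{Positivity}
From now on, products of measures are convolutions, and $1$ denotes the unit mass at the origin. Write $\psi$ in the form~\eqref{eq:adm}, with $a_j=\hat\phi_j$. The measure $\sigma$ dominates a multiple of the Lebesgue measure on a ball about $0$. So there is $N\in\N$ such that each $|\phi_j|$ is dominated by a multiple of $\sigma^N$.

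Let $\psi_j$ be the signed measure obtained by substituting $\phi_1,\dots,\phi_l$ into the homogeneous part of $H$ of degree $j$. The sum of the absolute values of the coefficients of this part grows at most exponentially in $j$, and $\sigma$ has an atom at $0$. Hence $|\psi_j|\le C^j\sigma^{Nj+1}$ for some $C$ and all $j\ge1$. On $\N\times\CC^n$ define
\[
\pi=\theta e^{-t^*}\Dirac(1)\otimes\sigma\;,\qquad\chi=\theta e^{-t^*}\sum_{j\ge1}\tau^j\,\Dirac(Nj+1)\otimes\psi_j\;,\qquad\rho=\frac1\theta\sum_{k\ge1}(\pi+\chi)^k\;.
\]
On each slice $\{k\}\times\CC^n$, these sums and the ones below have finitely many nonzero terms. For small $\tau>0$ we have
\begin{equation}\label{eq:dom}
|\chi|\le\sum_{k\ge1}4^{-k}\pi^k\;.
\end{equation}

\begin{lem}\label{lem:positive}
We have $\theta\rho\ge\pi/2$. In particular, $\rho$ is a positive measure satisfying (K3).
\end{lem}
\begin{proof}
Put $\xi=\sum_{k\ge1}2^{-k}\pi^k$. Then $\pi(1+\xi)=2\xi$, and~\eqref{eq:dom} gives
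\[
|\chi|(1+\xi)\le\sum_{k\ge1}2^{-k}\pi^k\sum_{j=1}^k2^{-j}\le\xi\;.
\]
So $\zeta:=\xi+\chi(1+\xi)$ is nonnegative, and $(1-\pi-\chi)(1+\xi)=1-\zeta$. Therefore $1+\theta\rho=(1+\xi)\sum_{j\ge0}\zeta^j\ge1+\xi$.
\end{proof}

\subsubsection{Completing the proof}
We verify the remaining conditions of Section~\ref{ssec:rank} for $(\rho,B,v^*)$, with $\tau>0$ small. By~\eqref{eq:dom}, the $k$-th slice of $\rho$ is absolutely continuous with respect to $\sigma^k$. So every point of $\supp\rho$ has the form $k\cdot(1,x)$ with $x$ in the convex hull of $\supp\sigma$. Thus (K1) follows from Lemma~\ref{lem:base}(a).

On the ball $|v|<R$, the transforms of $\pi$ and $|\chi|$ are at most $1/2$ and $1/7$, by Lemma~\ref{lem:base}(c) and~\eqref{eq:dom}. So $L=\hat\rho$ is finite on this ball, and
\begin{equation}\label{eq:L}
L(t,w)=f_\theta\Big(e^{t-t^*}\big(\ell(w)+\psi(\tau e^{Nt},w)\big)\Big)\;.
\end{equation}
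By Lemma~\ref{lem:deform}(b) we have $\nabla L(v^*)=\nabla L_\theta(v^*)$, which gives (K2). As $\tau\to0$, the Hessian $\nabla^2L(v^*)$ tends to $\nabla^2L_\theta(v^*)$. So $\|T_W\|<1+\eps$ for small $\tau$.

We check (K4) with $q=q_2$. For $v\in O$, inequality~\eqref{eq:between} and Lemma~\ref{lem:base}(c) give
\[
|B\nabla L(v)|\le3\int|y|e^{\langle v^*,y\rangle}\diff\rho(y)\le3\sqrt{n+1}\,\partial_tL(v^*)<R\;.
\]
So~\eqref{eq:L} is valid near every point of $O$. By Lemma~\ref{lem:deform}(a) and induction, $O'\subset V$. Hence $q_2$ vanishes on $O'$.

Take $s<1$ close to $1$, and let $w'\in O'$ be the $\CC^n$-part of $B\nabla L(sv^*)$. By Lemma~\ref{lem:deform}, $w'=\sR_\delta\lambda'$ with $\lambda'\in\R^n$ and $0<|\delta|<1$. Since $w'$ is close to $\lambda$, we have $\lambda_1'\ne0$. In the polynomial $z\mapsto q_2(\lambda+zw')$, the coefficients of $z$ and $z^2$ are
\[
2\lambda_1\sin\delta\,(\lambda_1\lambda_2'\cos\delta-\lambda_2\lambda_1')\qquad\text{and}\qquad2\lambda_1'\sin\delta\,(\lambda_1\lambda_2'-\lambda_2\lambda_1'\cos\delta)\;.
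\]
If both were zero, we would get $\lambda_2\lambda_1'\sin^2\delta=0$, which is false. So (K4) holds. Lemma~\ref{lem:twin} and the remark after it give a kernel $U$ with $\|T_U\|\le1+\eps$ and the required properties.\qed

\section{Proof of Theorem~\ref{thm:UST}}\label{sec:UST}
As in~\cite{HHL}, we pass through the condition
\begin{enumerate}[label=(\alph*),start=4]
\item $U^\dagger$ and $W^\dagger$ are fractionally isomorphic,
\end{enumerate}
and we recover the degrees from the long-run behavior of a random walk. Let $K=U\oplus W$ be as in Section~\ref{ssec:inv}, and put $d=\deg_K$.

By symmetry, $\int T_{W^\dagger}f\diff\mu=\int f\diff\mu$ for $f\ge0$. Taking $f=1$ shows that $W^\dagger$ is finite-degree. The survival probability $h$ of $\fX_{W^\dagger}$ satisfies $h=1-\exp(-T_{W^\dagger}h)\le T_{W^\dagger}h$, with strict inequality wherever $h>0$. Taking $f=h$ shows that $\fX_{W^\dagger}$ is finite almost surely. The same holds for $U$.

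\subsection{The equivalence of (a), (b) and (d)}
Neither $\fU_W$ nor $W^\dagger$ changes when $W$ is replaced by $W^\heartsuit$. So in this subsection we assume that $U=U^\heartsuit$ and $W=W^\heartsuit$.

\emph{(a)$\Rightarrow$(b).} Let $\cC$ be balanced and $K$-invariant. Then $d$ is $\cC$-measurable. So the operators $T_{K^\dagger}f=T_K(f/d)$ and $Pf:=(T_Kf)/d$ preserve $\cC$-measurability. Consider the distributions of the $n$-balls of $\fX_{K^\dagger}$ and of $\fU_K$ as functions of the type of the root. They are obtained from those of the $(n-1)$-balls by applying these two operators and Borel operations. By induction, they are $\cC$-measurable. Since $\cC$ is balanced, (b) follows.

\emph{(b)$\Rightarrow$(d).} Almost surely, exactly one child of the root of $\fU_W$ has infinitely many descendants. Deleting this child and its descendants leaves a tree distributed as $\fX_{W^\dagger}$. Now apply Theorem~\ref{thm:tree}.

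\emph{(d)$\Rightarrow$(a).} Let $\cC$ be balanced and $K^\dagger$-invariant. Let $\pi$ be the finite measure with density $d$ with respect to $\bar\mu$. The operator $P$ is a contraction on $L^1(\pi)$ and on $L^2(\pi)$, and
\[
\langle f,f-Pf\rangle_{L^2(\pi)}=\frac12\iint K(x,y)\big(f(x)-f(y)\big)^2\diff\bar\mu(x)\diff\bar\mu(y)\;.
\]
So its fixed vectors in $L^2(\pi)$ are the functions which are constant on each component. By von Neumann's mean ergodic theorem, $\frac1n\sum_{k<n}P^kf$ converges to the componentwise $\pi$-average of $f$. This holds in $L^2(\pi)$, and by density also in $L^1(\pi)$. The function $1/d\in L^1(\pi)$ has average $\bar\mu(\Lambda)/\pi(\Lambda)=1$ on each component $\Lambda$. Hence
\[
\frac1n\sum_{k<n}T_{K^\dagger}^k1=d\cdot\frac1n\sum_{k<n}P^k(1/d)\longrightarrow d\qquad\text{in }L^1(\bar\mu)\;.
\]
So $d$ is $\cC$-measurable. As $T_Kf=T_{K^\dagger}(d\cdot f)$, the sigma-algebra $\cC$ is $K$-invariant. Lemma~\ref{lem:balanced} gives (a).

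\subsection{From generation sizes to trees}
Clearly (b) implies (c). Suppose that (c) holds and that $1/d$ is integrable. We prove (d), using the setting of Section~\ref{ssec:setting} with the finite measure $\diff m=\diff\bar\mu/d$. The branching process considered there is then that of $K^\dagger$. Since $K$ is integrable, we have $d\in L^2(m)\subset\cH$. Also, $d=S(e^Dd)$.

Let $\cN\subset M\times\cH$ be the smallest set which contains $(0,d)$ and is closed under the maps
\[
\Xi_s(u,v)=(s\Phi(u),A_uv)\;,\qquad s\in[0,1/5]\;.
\]
If $(u,v)=\Xi_{s_1}\circ\dots\circ\Xi_{s_n}(0,d)$, then the generation sizes of $\fU_K$ satisfy
\[
\Exp_x\Big[\mathbf 1_{\{Z_{n+1}=1\}}\prod_{j=1}^ns_j^{Z_j-1}\Big]=e^{u(x)-D(x)}\cdot\frac{v(x)}{d(x)}\;.
\]
Indeed, by~\eqref{eq:M} the first factor is the contribution of the branching process grown at the root. The second factor is the contribution of the rest of the tree, by induction and the identity $P(e^{u-D}v/d)=(A_uv)/d$. So (c) gives
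\begin{equation}\label{eq:spine}
\langle\sg\cdot e^u,v\rangle=0\qquad\text{for all }(u,v)\in\cN\;.
\end{equation}

For $u\in M$, let $E_u$ be the closed span in $\cH$ of $\{v:(u,v)\in\cN\}$. The second coordinate of $\Xi_s$ does not depend on $s$, and the first coordinate of $\Xi_0$ is $0$. Hence $E_u\subset E_0$ for all $u$, and
\[
A_uE_u\subset E_{s\Phi(u)}\subset E_0\;.
\]
In particular, $SE_0\subset E_0$. If $E_u=E_0$, then Lemma~\ref{lem:dense} gives $E_{s\Phi(u)}=E_0$. By induction, $d\in E_0=E_u$ for all $u\in M$.

Since $\sg\cdot e^u\in\cH$, equation~\eqref{eq:spine} now gives $\int\sg\cdot d\,e^u\diff\bar m=0$ for all $u\in M$. Proposition~\ref{prop:key} with $g=\sg\cdot d$ shows that $\fX_{U^\dagger}$ and $\fX_{W^\dagger}$ give each finite tree the same probability. Both trees are finite almost surely, so (d) follows from Theorem~\ref{thm:tree}.\qed

\section{Concluding remarks}\label{sec:concl}
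\subsection{On boundedness}
The kernels constructed for Theorem~\ref{thm:sharp}(i) have unbounded degrees. Within the class of bounded kernels, Theorems~\ref{thm:main} and~\ref{thm:sharp}(ii) only place the threshold for the operator norm in the interval $[1,2]$. We do not know its value.

\subsection{Small degrees and uniform spanning trees}
We do not know whether the implication (c)$\Rightarrow$(a) in Theorem~\ref{thm:UST} holds without the integrability of the reciprocal degrees. We use this assumption to make the measure $m$ finite, and so to place the generating functions in $\cH$.

\end{document}
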